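\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Oo}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\bs}{BS}

\newtheorem{theorem}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{BSThm}{Baer--Suzuki Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\step}[2]{\par\medskip\noindent$(#1)$ \emph{#2}\par\smallskip}

\begin{document}

\title{A short proof of the Baer--Suzuki theorem for the $\pi$-radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
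Let $r$ be the least prime outside a set of primes $\pi$. Yang, Revin and Vdovin proved that an element of a finite group lies in the $\pi$-radical if any $\max\{11,2(r-2)\}$ of its conjugates generate a $\pi$-group. We give a short proof, which also lowers the bound to $\max\{11,r+4\}$. Like the original, it depends on the classification of finite simple groups.
\end{abstract}

\maketitle

\section*{Introduction}

All groups below are finite, and $\pi$ is a set of primes. We write $\Oo_\pi(G)$ for the \emph{$\pi$-radical} of a group $G$, its largest normal $\pi$-subgroup. When $\pi$ consists of one prime, this subgroup has a classical description \cite{Baer,Suz,AlpLy}.

\begin{BSThm}
An element lies in $\Oo_p(G)$ exactly when any two of its conjugates generate a $p$-group.
\end{BSThm}

Two conjugates also suffice for every $\pi$ with $2\notin\pi$, by work of Tyutyanov and Revin \cite{Tyut,Rev}. Four conjugates suffice for the solvable radical \cite{FGG,GGKP2}. For general $\pi$ the number has to depend on $\pi$, as an example from \cite{YRV} shows.

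\begin{Prop}\label{ex}
Let $r$ be the least prime not in $\pi$. Any $r-2$ transpositions of $S_r$ generate a $\pi$-group, but $\Oo_\pi(S_r)$ contains no transposition.
\end{Prop}

Our purpose is to give a short proof of the following theorem of Yang, Revin and Vdovin \cite{YRV}, together with its quantitative forms.

\begin{theorem}\label{t1}
For every set of primes $\pi$ there is a number $m$ with the following property: an element $x$ of a finite group $G$ lies in $\Oo_\pi(G)$ if and only if any $m$ conjugates of $x$ generate a $\pi$-group.
\end{theorem}

The least such $m$ is the \emph{Baer--Suzuki width} $\bs(\pi)$, in the terminology of \cite{GGKP}.

\begin{theorem}\label{t2}
If $r$ is the least prime not in $\pi$, then
$$r-1\leq\bs(\pi)\leq\max\{11,r+4\}\leq\max\{11,2(r-2)\}.$$
\end{theorem}

The last of these upper bounds is the one obtained in \cite{YRV}. As in that paper, both theorems follow from a statement about two invariants of automorphisms of simple groups.

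\begin{definition}[\cite{GS,YRV}]
Let $L$ be a nonabelian simple group and $1\ne x\in\Aut(L)$. Then $\alpha(x,L)$ is the least number of $L$-conjugates of $x$ that generate $\la L,x\ra$. For a prime $r$ dividing $|L|$, the least number of $L$-conjugates of $x$ that generate a group of order divisible by $r$ is denoted by $\beta_r(x,L)$.
\end{definition}

\begin{theorem}\label{t3}
Let $L$ be a nonabelian simple group, $x\in\Aut(L)$ an element of prime order, and $r$ a prime. Suppose that $\alpha(x,L)>11$. Then $L$ is alternating or classical, and
\begin{itemize}
\item[$(1)$] if $r$ does not divide $|L|$, then $\alpha(x,L)\leq r-1$;
\item[$(2)$] if $r$ is odd and divides $|L|$, then $\beta_r(x,L)\leq\min\{r+4,\,2(r-2)\}$;
\item[$(3)$] $\beta_2(x,L)\leq 6$.
\end{itemize}
\end{theorem}

Parts (1) and (2), with the bound $2(r-2)$, form the main result of \cite{YRV}. The proof there is an induction that treats unipotent, semisimple, field, graph-field and graph automorphisms in turn. It uses the classes and centralizers of outer involutions and the orders of subspace stabilizers. We need no induction and no list of classes. Instead we replace $x$ by a commutator $[x,g]\in\la x,x^g\ra$ of one fixed shape.

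\begin{definition}
Put $h=\mat{0}{-1}{1}{1}$. A linear map is \emph{standard on} an invariant subspace $Z$ if its matrix in some basis of $Z$ is $h\oplus I$, where $I$ is an identity matrix.
\end{definition}

\begin{Prop}\label{comm}
Let $L=\Omega/Z(\Omega)$ be a simple classical group with natural module $V$ of dimension $n\geq12$. Let $\nu$ be the largest dimension of a totally singular subspace, so that $\nu=n$ for linear groups. For every nonidentity $x\in\Aut(L)$ one of the following holds:
\begin{itemize}
\item[$(1)$] $L$ is not linear, and $x$ is induced by an isometry with $\dim V(x-1)\leq2$;
\item[$(2)$] for some $g\in\Omega$, the commutator $[x,g]$ is standard on a totally singular subspace of dimension at least $\nu-2$.
\end{itemize}
\end{Prop}

In the first case $x$ lies in a small classical subgroup. In the second, if $\nu$ is large enough, an explicit product of $(r-1)/2$ conjugates of $[x,g]$ has order divisible by $r$.

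Apart from the classification and textbook facts, we use only the bounds of Guralnick and Saxl \cite{GS} on $\alpha(x,L)$, on which \cite{YRV} also rests. No result of \cite{YRV} or \cite{Rev} is assumed. Several ideas are borrowed. The reduction to simple groups is due to Revin \cite{Rev}. Taking commutators with transvections goes back to the classical simplicity proofs, and estimating $\beta_r$ through an element of $\la x,x^g\ra$ is a device used in \cite{YWRV}. The matrices in Lemma~\ref{product} come from the Burau representation \cite{Bur}, which also suggested our treatment of $r=3$.

It is conjectured in \cite{YRV} that $\bs(\pi)=r-1$ for $r\geq5$. The corresponding bound for simple groups is known for alternating \cite{YRV}, sporadic \cite{YWR}, linear and unitary \cite{YWRV}, and some exceptional groups; see \cite{RZ} for a recent account. We do not prove the conjecture, but Theorem~\ref{t2} comes within $5$ of it for $r\geq7$.

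\section{Preliminaries}

Maps act on the right, and $[x,g]=x^{-1}x^g=(g^{-1})^xg$.

\subsection{Reduction to simple groups}

\begin{lemma}\label{red}
Let $m\geq2$ and $x\in G\setminus\Oo_\pi(G)$, and suppose that any $m$ conjugates of $x$ generate a $\pi$-group. Then some nonabelian simple group $L$, not a $\pi$-group, has an automorphism of prime order any $m$ of whose $L$-conjugates generate a $\pi$-group.
\end{lemma}

\begin{proof}
Factoring out $\Oo_\pi(G)$ and replacing $x$ by a power, we may assume that $\Oo_\pi(G)=1$ and that $|x|$ is a prime in $\pi$. The Fitting subgroup $F(G)$ is then a $\pi'$-group. Every $[x,g]$ is a $\pi$-element, so $x$ centralizes $F(G)$. Since $C_G(F^*(G))\leq F(G)$, there is a component $K$ of $G$ that $x$ does not centralize.

Being subnormal, $K$ is not a $\pi$-group. Neither is $L=K/Z(K)$, whose order has the same prime divisors. Choose a $\pi'$-element $g\in K\setminus Z(K)$. If $K^x\ne K$, then $K^x$ centralizes $K$, and $(g^{-1})^xg$ is a nontrivial $\pi'$-element, which is impossible. So $x$ normalizes $K$. As $K$ is perfect, $x$ acts nontrivially on $L$.
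\end{proof}

\subsection{Information on simple groups}

Let $L=\Omega/Z(\Omega)$ be a simple classical group, where $\Omega=\Omega(V)$ is the quasisimple group on the natural module $V$. We call $n=\dim V$ the dimension of $L$. The field of scalars $F$ is $\F_{q^2}$ for unitary groups and $\F_q$ otherwise. The form $(\ ,\ )$ on $V$ is zero for linear groups and nondegenerate otherwise. In particular, $O_{2k+1}(2^a)$ is regarded as symplectic. A vector $w$ is \emph{singular} if $(w,w)=0$ or, in the orthogonal case, if the quadratic form vanishes at $w$. For nonlinear groups $[n/2]-1\leq\nu\leq n/2$, and $\nu=[n/2]$ for unitary groups.

Besides Witt's theorem we use the following standard facts \cite{KL,Tay}.
\begin{itemize}
\item[(A)] If $n\geq12$, every automorphism of $L$ lifts to $\Omega$. It is induced by a semilinear similarity of $V$ or, for linear $L$, possibly by a correlation.
\item[(B)] The stabilizer in $\Omega$ of a totally singular subspace $Z$ induces on $Z$ a group containing $\SL(Z)$.
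\item[(C)] Let $w\ne0$ be singular and let $f$ be a linear functional with $f(w)=0$. Then $\Omega$ contains an element $t(w,f)$, a transvection or Eichler transformation, which acts on $w^\perp$ by $v\mapsto v+f(v)w$. It stabilizes every totally singular subspace containing $w$.
\item[(D)] Let $x$ be an isometry of a nondegenerate space $V$ with $\dim V(x-1)=c$. Then $V=V_0\perp V_1$, where $V(x-1)\subseteq V_0$, $\dim V_0\leq2c$, and $x$ is trivial on $V_1$. (Since $C_V(x)^\perp=V(x-1)$, one can take for $V_1$ any complement in $C_V(x)$ to its radical.)
\item[(E)] If $n\geq5$, then $|L|$ is divisible by every prime $r\leq n$, and by every prime $r\leq n+1$ if $L$ is symplectic. (Use the order formulas and $r\mid q(q^{r-1}-1)$.)
\end{itemize}

In the next lemma orthogonal groups have dimension at least $7$, except where $O_6^-(q)$ is named.

\begin{lemma}[{Guralnick and Saxl \cite[Theorems 4.1--4.4 and 5.1, Lemma 6.1, Table~1]{GS}}]\label{GS}
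Let $x$ be an automorphism of prime order of a nonabelian simple group $L$, and put $\alpha=\alpha(x,L)$.
\begin{itemize}
\item[$(1)$] If $L$ is sporadic, exceptional, or classical of dimension at most $4$, then $\alpha\leq11$. If $L=A_n$, then $\alpha\leq n-1$.
\item[$(2)$] If $L$ is classical of dimension $n\geq5$, then $\alpha\leq n$, except that $\alpha\leq n+1$ for transvections of symplectic groups with $q$ even. The bound $\alpha\leq n$ also holds for $O_6^-(q)\cong U_4(q)$ with $n=6$, and for inner automorphisms of $L_n(q)$ with $n=3,4$.
\item[$(3)$] If $L$ is symplectic or orthogonal of dimension $n\geq12$, and $x$ is not induced by a transvection or a reflection, then $\alpha\leq[n/2]+3$.
\end{itemize}
\end{lemma}

\subsection{Two lemmas of linear algebra}

\begin{lemma}\label{CW}
Let $B\colon V\times V\to F$ be biadditive. Every $3$-dimensional subspace of $V$ contains a vector $w\ne0$ with $B(w,w)=0$. Every $5$-dimensional subspace contains such a vector that is also singular.
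\end{lemma}

\begin{proof}
Let $|F|=p^e$. Over $\F_p$ we have $e$ homogeneous quadratic equations in $3e$ unknowns, or at most $2e$ such equations in $5e$ unknowns. The sum of the degrees is less than the number of unknowns, so the Chevalley--Warning theorem \cite[Ch.~I, \S2]{Serre} gives a nonzero solution.
\end{proof}

The matrix $h$ does not have the eigenvalue $1$. This yields a test that we use repeatedly.
\begin{itemize}
\item[$(*)$] Suppose that $y$ stabilizes a space $U$, acts as $h$ on a plane $W\subseteq U$, and satisfies $\dim U(y-1)\leq2+d$. Then $y$ is standard on $W\oplus C_U(y)$, which has dimension at least $\dim U-d$.
\end{itemize}

\begin{lemma}\label{product}
Let $r$ be an odd prime, and let $y\in\Omega$ be standard on a totally singular subspace $Z$ with $\dim Z\geq\max\{3,r-1\}$. Then the image in $L$ of some product of $(r-1)/2$ $\Omega$-conjugates of $y$ has order divisible by $r$.
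\end{lemma}

\begin{proof}
Take a basis of $Z$ beginning with $e_1,\dots,e_{r-1}$. For $1\leq i\leq r-1$ define $\sigma_i\in\SL(Z)$ by
$$e_{i-1}\mapsto e_{i-1}+e_i\quad(\text{if }i>1),\qquad e_{i+1}\mapsto e_{i+1}-e_i\quad(\text{if }i<r-1),$$
all other basis vectors being fixed. The product $\sigma_{2j-1}\sigma_{2j}$ acts as $h$ on the ordered pair $e_{2j},e_{2j-1}$, so it is standard on $Z$ by $(*)$. Since $\dim Z\geq3$, all standard maps on $Z$ are conjugate under $\SL(Z)$. By (B), some product of $(r-1)/2$ conjugates of $y$ therefore acts on $Z$ as $\delta=\sigma_1\sigma_2\cdots\sigma_{r-1}$. We have
$$e_{i+1}\delta=-e_i\quad(1\leq i\leq r-2),\qquad e_1\delta=e_1+\dots+e_{r-1}.$$
Thus $-\delta$ permutes the $r$ pairwise nonproportional vectors $e_{r-1},\dots,e_1,-\sum e_i$ cyclically. Hence the image of $\delta$ in $\PGL(Z)$ has order divisible by $r$.
\end{proof}

\section{Proof of Proposition~\ref{ex}}

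A graph with $r$ vertices and at most $r-2$ edges is disconnected. So $r-2$ transpositions generate an intransitive subgroup of $S_r$, and all prime divisors of its order are less than $r$. On the other hand, the normal closure of a transposition is $S_r$, which is not a $\pi$-group. \qed

\section{Proof of Proposition~\ref{comm}}

We assume that (2) fails and derive (1).

Let $W=\la w_1,w_2\ra$ be a totally singular plane. Choose functionals with $f_1(w_1)=f_2(w_2)=0$, $f_1(w_2)=1$ and $f_2(w_1)=-1$, and put
$$g_W=t(w_2,f_2)\,t(w_1,f_1).$$
This element acts on $W$ as $\mat{1}{-1}{0}{1}\mat{1}{0}{1}{1}=h$. Given a subspace of $W^\perp$ that meets $W$ trivially, we can choose $f_1,f_2$ to vanish on it, and then $g_W$ fixes it pointwise.

\step{i}{$x$ is induced by a semilinear similarity.}

Otherwise $L$ is linear and $x$ is induced by a correlation. So there is a sesquilinear form $B$ such that $x$ takes each transvection with center $\la w\ra$ to a transvection with axis $\{v\mid B(v,w)=0\}$. By Lemma~\ref{CW}, choose $w_1\ne0$ with $B(w_1,w_1)=0$. Then choose $w_2\notin\la w_1\ra$ with $B(w_2,w_2)=0$ in the subspace $\{v\mid B(v,w_1)=B(w_1,v)=0\}$, which has codimension at most $2$. Now $B$ vanishes on $W=\la w_1,w_2\ra$, so $g_W^x$ fixes $W$ pointwise. Hence $[x,g_W]$ acts on $W$ as $h$. It is a product of four transvections, so $(*)$ gives (2), a contradiction.

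\medskip
From now on $x$ also denotes this semilinear similarity, which we are free to multiply by scalars. Call a vector $w\ne0$ \emph{admissible} if it is singular and $(w,wx)=0$, that is, if $\la w,wx\ra$ is totally singular. By Lemma~\ref{CW}, every $5$-dimensional subspace contains an admissible vector.

\step{ii}{If $w$ is admissible, then $\la w,wx\ra$ is $x$-invariant.}

Otherwise $w,wx,wx^{-1}$ are linearly independent. Put $t=t(w,f)$, where $f(w)=0$ and $f(wx)=f(wx^{-1})=1$. If $\sigma$ is the field automorphism attached to $x$, then $t^x$ acts on $(wx)^\perp$ by
$$v\mapsto v+f(vx^{-1})^\sigma\,wx.$$
So $y=(t^{-1})^xt$ acts on the pair $w,wx$ as $\mat{1}{-1}{0}{1}\mat{1}{0}{1}{1}=h$. Let $U$ be a maximal totally singular subspace containing $w$ and $wx$. Then $U(y-1)\subseteq\la w,wx\ra$, and $(*)$ gives (2).

\step{iii}{There is no plane $W$ such that $W+Wx$ is totally singular of dimension $4$.}

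For such a plane, $Wx^{-1}$ lies in $W^\perp$ and meets $W$ trivially. Choose $g_W$ fixing $Wx^{-1}$ pointwise. Then $g_W^x$ fixes $W$ pointwise, so $y=[x,g_W]$ acts on $W$ as $h$. If $U$ is a maximal totally singular subspace containing $W+Wx$, then $U(y-1)\subseteq W+Wx$. Again $(*)$ gives (2).

\step{iv}{If $Z$ is maximal among the $x$-invariant totally singular subspaces, then $\dim Z\geq\max\{4,\nu-2\}$.}

If $L$ is linear, then $Z=V$. Otherwise it suffices to show that $\dim Z^\perp/Z\leq4$. If this fails, there is an admissible $w\in Z^\perp\setminus Z$. By $(ii)$, the totally singular subspace $Z+\la w,wx\ra$ is $x$-invariant, contrary to maximality.

\step{v}{$x$ acts as a scalar on every $x$-invariant totally singular subspace.}

Recall that a semilinear map fixing all $1$-subspaces of a space of dimension at least $2$ is a scalar, and in particular is linear. Suppose that $x$ is not a scalar on some $Z$ as in $(iv)$. Choose $w\in Z$ with $wx\notin\la w\ra$. The plane $P=\la w,wx\ra$ is invariant by $(ii)$. For $v\in Z\setminus P$, step $(iii)$ applied to $\la w,v\ra$ shows that $vx\in P+\la v\ra$. So $x$ is a scalar on $Z/P$. After rescaling, $x$ is linear and $Z(x-1)\subseteq P$.

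If $Z(x-1)=P$, then both $P$ and $C_Z(x)$ have codimension at least $2$ in $Z$. Some plane $W\subseteq Z$ meets each of them trivially, and $W+Wx=W\oplus P$ contradicts $(iii)$. Hence $\dim Z(x-1)=1$.

The elements $u\in\GL(Z)$ with $\dim Z(u-1)=1$ and a given determinant $\lambda$ form a single $\SL(Z)$-class. This class contains $A\oplus I$ and $Ah\oplus I$, where
$$A=\begin{pmatrix}1&1\\0&\lambda\end{pmatrix},\qquad Ah=\begin{pmatrix}1&0\\ \lambda&\lambda\end{pmatrix}.$$
By (B), we can choose a basis of $Z$ and an element $g\in\Omega$ so that $x$ and $x^g$ act on $Z$ by these two matrices. Then $x^{-1}x^g$ is standard on $Z$, and $(iv)$ gives (2).

\step{vi}{Statement $(1)$ holds.}

Since $x$ is a nontrivial automorphism, $(v)$ shows that $L$ is not linear. Fix $Z$ as in $(iv)$ and rescale $x$ to be the identity on $Z$. Then $x$ is linear. If $w$ is admissible, then $Z_0=Z\cap\la w,wx\ra^\perp$ is nonzero, and $Z_0+\la w,wx\ra$ is invariant and totally singular. So $wx=w$ by $(v)$.

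Thus $C=C_V(x)$ contains every admissible vector. It therefore meets every $5$-dimensional subspace, and so has codimension at most $4$. In particular the form does not vanish on $C$, whence $x$ is an isometry. Write $V=V_0\perp V_1$ as in (D). As $\dim V_1\geq4$, the space $V_1$ contains a hyperbolic plane.

Suppose that $C$ has codimension at least $3$. Then some $3$-dimensional subspace of $V_0$ meets $C$ trivially, and Lemma~\ref{CW} gives $v\in V_0\setminus C$ with $(v,v(x-1))=0$. Using the hyperbolic plane, choose $u\in V_1$ so that $w=v+u$ is singular. Then
$$(w,wx)=(w,w(x-1))=(v,v(x-1))=0.$$
So $w$ is admissible and lies outside $C$, a contradiction. Hence $\dim V(x-1)\leq2$. \qed

\section{Proof of Theorem~\ref{t3}}

Write $\alpha=\alpha(x,L)$ and $\beta_r=\beta_r(x,L)$. Since $\alpha\geq12$, Lemma~\ref{GS} shows that $L$ is either $A_n$ with $n\geq13$ or a classical group of dimension $n\geq12$.

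If $r$ does not divide $|L|$, then $n\leq r-1$, and $n\leq r-2$ when $L$ is symplectic, by (E). So $\alpha\leq r-1$ by Lemma~\ref{GS}, which proves (1).

Now let $r$ divide $|L|$. If $\alpha\leq r+4$, then $r\geq11$ and $\beta_r\leq\alpha\leq r+4\leq2(r-2)$. So we may assume that
$$\alpha\geq\max\{12,r+5\},\qquad\text{and hence}\qquad n\geq\max\{12,r+4\}.$$
It is enough to prove that
\begin{equation}\label{goal}
\beta_2\leq6,\qquad\beta_3\leq2,\qquad\beta_r\leq r+1\quad\text{for }r\geq5.
\end{equation}
Note that $k$ $L$-conjugates of a commutator $[x,g]$, $g\in L$, lie in a group generated by $2k$ $L$-conjugates of $x$.

\step{i}{The bounds \eqref{goal} hold if $L=A_n$.}

Here $x\in S_n$. If $x$ moves more than six points, choose successively points $a,b,c$ so that $\{a,b,c\}$ is disjoint from its image under $x$, and put $g=(a\,b\,c)$. Then $[x,g]$ is a product of two disjoint $3$-cycles. Otherwise let $x$ move $a$ and fix $b,c,d$, and put $g=(a\,b)(c\,d)$. Then $[x,g]$ is a $3$-cycle.

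In both cases $[x,g]$ acts as a $3$-cycle on an invariant set of at least $n-3\geq\max\{9,r+1\}$ points, and its conjugates induce all $3$-cycles on this set. For odd $r$ the product $(1\,2\,3)(1\,4\,5)\cdots(1\ r{-}1\ r)$ of $(r-1)/2$ factors is an $r$-cycle, while $(1\,2\,3)(1\,2\,4)$ is an involution. Hence $\beta_r\leq r-1$ for odd $r$, and $\beta_2\leq4$.

\medskip
From now on $L$ is classical.

\step{ii}{The bounds \eqref{goal} hold if $x$ does not satisfy Proposition~$\ref{comm}(1)$.}

Some $y=[x,g]$ is standard on a totally singular subspace $Z$ with $\dim Z\geq\nu-2$. If $L$ is linear, then $\dim Z\geq n-2$. If $L$ is symplectic or orthogonal, then $x$ is not induced by a transvection or a reflection, so Lemma~\ref{GS}(3) gives $\dim Z\geq[n/2]-3\geq\alpha-6$. In these cases $\dim Z\geq\max\{6,r-1\}$. If $L$ is unitary, then $n\geq\alpha$, and so $\dim Z\geq\max\{4,(r-1)/2\}$.

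Lemma~\ref{product} now gives $\beta_r\leq r-1$ for odd $r$, unless $L$ is unitary and $r\geq7$. In that case put $k=(r-1)/2$. For $r=2$ and any $L$, put $k=3$. Then $3\leq k\leq\dim Z$, and $r$ divides the order of $K=L_k(|F|)$; for odd $r$ this is because $|F|^k-1=q^{r-1}-1$. The element $y$ is standard on a $k$-dimensional subspace of $Z$, so it induces a nontrivial element of $K$. Apply Lemma~\ref{GS}(2) to a power of this element of prime order. In view of (B), some $k$ conjugates of $y$ generate a group that maps onto $K$. Thus $\beta_r\leq2k$, as required.

\medskip
It remains to consider an isometry $x$ with $\dim V(x-1)\leq2$. Write $V=V_0\perp V_1$ as in (D), so that $\dim V_0\leq4$.

\step{iii}{$\beta_r\leq s+1$, where $s=\max\{r,5\}$.}

Since $\dim V_0\leq s-1$ and $n>s+1$, there is a nondegenerate subspace $V'\supset V_0$ of dimension $s+1$. In the orthogonal case we choose it of minus type. It is $x$-invariant, and $x$ is not a scalar on it. So $x$ induces an automorphism of prime order of the simple group $K=\Omega(V')/Z(\Omega(V'))$, and $r$ divides $|K|$ by (E).

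By Lemma~\ref{GS}(2), some $s+1$ conjugates of $x$ under $\Omega(V')$ generate a group involving $K$, unless $K$ is symplectic, $q$ is even and $x$ is a transvection. In that case $K$ contains the symmetric group of degree $s+2$, acting on the vectors of even weight in $\F_2^{s+2}$. Its transpositions are transvections, hence conjugate to $x$, and $s+1$ of them generate it.

\medskip
This proves \eqref{goal} for $r\ne3$, and is already enough for Theorems~\ref{t1} and~\ref{t2}. The last step supplies the bound $2(r-2)$ at $r=3$.

\step{iv}{$\beta_3\leq2$.}

Put $N=x-1$ and $M=VN\subseteq V_0$. Choose a linear map $\rho\colon M\to V_0$ with $v\rho N=v$ for all $v\in M$. Since $\dim V_1\geq8$, the space $V_1$ contains the orthogonal sum of two hyperbolic planes. Every space of dimension at most $2$ with a form of the given kind, degenerate or not, embeds in this sum. So there is a linear injection $\varphi\colon M\to V_1$ such that $\rho+\varphi\colon M\to V$ preserves the form.

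Extend $\rho+\varphi$ to an isometry $g$ of $V$ by Witt's theorem. Multiplying $g$ on the left by an isometry of $V_1$, we may assume that $g\in\Omega$. By construction $NgN=N$. The adjoints of $N$ and $g$ are $-x^{-1}N$ and $g^{-1}$, so taking adjoints gives $Ng^{-1}N=-Nx$. For $x'=x^g$ and $N'=x'-1$ these two identities yield
$$NN'N=-Nx,\qquad N'NN'=-N'x'.$$
Consequently
$$xx'x-x'xx'=(Nx+NN'N)-(N'x'+N'NN')=0.$$
It follows that $\delta=xx'$ conjugates $x'$ to $x$, and that $\delta^3=(xx'x)^2$ commutes with $x'$. We have $x'\ne x$, because $VN'=Mg\not\subseteq V_0$. Since $x$ and $x'$ fix a common nonzero vector, they are not proportional either. So the $\la\delta\ra$-orbit of $x'$ in $\Aut(L)$ has length $3$, and $3$ divides the order of the image of $\la x,x'\ra$ in $\Aut(L)$. \qed

\section{Proofs of Theorems~\ref{t1} and~\ref{t2}}

If $\pi$ contains all primes, take $m=1$. Otherwise let $r$ be the least prime not in $\pi$, and put $m=\max\{11,r+4\}$. Proposition~\ref{ex} gives the lower bound in Theorem~\ref{t2}. The last inequality there holds because $r+4\leq11$ for $r\leq7$ and $r+4\leq2(r-2)$ for $r\geq11$.

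Conjugates of an element of $\Oo_\pi(G)$ always generate a $\pi$-group. Suppose that any $m$ conjugates of some element outside $\Oo_\pi(G)$ generate a $\pi$-group. Lemma~\ref{red} gives a simple group $L$, not a $\pi$-group, and an automorphism $x$ of prime order any $m$ of whose $L$-conjugates generate a $\pi$-group. Then $\alpha(x,L)>m$, so Theorem~\ref{t3} applies. Since $m>r-1$, its first part shows that $r$ divides $|L|$. The other two parts give $\beta_r(x,L)\leq m$. Thus some $m$ conjugates of $x$ generate a group of order divisible by $r\notin\pi$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AlpLy} J. Alperin, R. Lyons, On conjugacy classes of $p$-elements, J. Algebra, 19 (1971), 536--537.

\bibitem{Baer} R. Baer, Engelsche Elemente Noetherscher Gruppen, Math. Ann., 133 (1957), 256--270.

\bibitem{Bur} W. Burau, \"Uber Zopfgruppen und gleichsinnig verdrillte Verkettungen, Abh. Math. Sem. Univ. Hamburg, 11 (1935), 179--186.

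\bibitem{FGG} P. Flavell, S. Guest, R. Guralnick, Characterizations of the solvable radical, Proc. Amer. Math. Soc., 138 (2010), 1161--1170.

\bibitem{GGKP} N. Gordeev, F. Grunewald, B. Kunyavskii, E. Plotkin, A description of Baer--Suzuki type of the solvable radical of a finite group, J. Pure Appl. Algebra, 213 (2009), 250--258.

\bibitem{GGKP2} N. Gordeev, F. Grunewald, B. Kunyavskii, E. Plotkin, From Thompson to Baer--Suzuki: a sharp characterization of the solvable radical, J. Algebra, 323 (2010), 2888--2904.

\bibitem{GS} R. Guralnick, J. Saxl, Generation of finite almost simple groups by conjugates, J. Algebra, 268 (2003), 519--571.

\bibitem{KL} P. Kleidman, M. Liebeck, The Subgroup Structure of the Finite Classical Groups, Cambridge Univ. Press, 1990.

\bibitem{Rev} D. O. Revin, On Baer--Suzuki $\pi$-theorems, Sib. Math. J., 52 (2011), 340--347.

\bibitem{RZ} D. O. Revin, A. V. Zavarnitsine, Refined conjugate generation in sporadic groups, arXiv:2602.18027 (2026).

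\bibitem{Serre} J.-P. Serre, A Course in Arithmetic, Springer, 1973.

\bibitem{Suz} M. Suzuki, Finite groups in which the centralizer of any element of order 2 is 2-closed, Ann. of Math. (2), 82 (1965), 191--212.

\bibitem{Tay} D. E. Taylor, The Geometry of the Classical Groups, Heldermann, Berlin, 1992.

\bibitem{Tyut} V. N. Tyutyanov, A nonsimplicity criterion for a finite group, Izv. Gomel. Gos. Univ. im. F.~Skoriny, no.~3(16) (2000), 125--137 (in Russian).

\bibitem{YRV} N. Yang, D. O. Revin, E. P. Vdovin, Baer--Suzuki theorem for the $\pi$-radical, Israel J. Math., 245 (2021), 173--207; arXiv:1911.11939.

\bibitem{YWR} N. Yang, Zh. Wu, D. O. Revin, On the sharp Baer--Suzuki theorem for the $\pi$-radical: sporadic groups, Sib. Math. J., 63 (2022), 387--394.

\bibitem{YWRV} N. Yang, Zh. Wu, D. O. Revin, E. P. Vdovin, On the sharp Baer--Suzuki theorem for the $\pi$-radical of a finite group, Sb. Math., 214 (2023), 108--147.

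\end{thebibliography}

\end{document}
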